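\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\H{\mathbb H}
\def\d{\mathrm d}\def\e{\mathrm e}\def\vv{\varepsilon}\def\si{\sigma}
\def\<{\langle}\def\>{\rangle}\def\HH{\mathcal H}
\allowdisplaybreaks

\title{\bf Harnack Inequalities for Stochastic Equations with General and Multiplicative L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
By a two-point maximum principle, log-Harnack inequalities and Harnack inequalities with power are proved for stochastic equations with one-sided Lipschitz drift and pure jump noise. The noise may be multiplicative, and its L\'evy measure may be singular or purely atomic. For multiplicative rotationally invariant $\alpha$-stable noise, the log-Harnack inequality is dimension-free for every $\alpha$. The inequality with power $p$ is dimension-free if $\alpha>1$ and $p$ exceeds the ellipticity ratio of the coefficient, and this fails in general if $\alpha<1$ or $p$ is below that ratio. For interacting particles with independent stable noises it holds for all $\alpha\in(0,2)$ and $p>1$, uniformly in the number of particles. Semi-linear SPDEs are treated as well.
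\end{abstract}

\section{Introduction}

The Harnack inequality with power \cite{W97} and the log-Harnack inequality \cite{RW} compare the transition probabilities from two starting points. For Gaussian noise they are known in a dimension-free form, also when the noise is multiplicative \cite{RW,W11}; see \cite{WB} for their applications. For pure jump noise the theory is much narrower. Subordinated semigroups were studied in \cite{GRW}, and linear equations in \cite{W14,WJ}. F.-Y.~Wang and J.~Wang \cite{WW} reached non-linear drifts by conditioning on the clock of a subordinate Brownian motion, and their method was developed further in \cite{D,WZ}. In these works the noise is additive, and it contains a time-changed Brownian motion or has an absolutely continuous part in its L\'evy measure.

The multiplicative case was raised by Wang, Xu and Zhang \cite[Remark 1.1(3)]{WXZ}, who proved gradient estimates and observed that their derivative formula does not give Harnack inequalities. Other regularity estimates for multiplicative jump noise can be found in \cite{CHZ,KRS,LW}. Two-sided heat kernel bounds such as those of \cite{CZ} do imply Harnack inequalities, but they depend on the dimension and need a jump kernel comparable to the rotationally invariant one. For singular L\'evy measures even the classical Harnack inequality can fail \cite{BC}.

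We study the equation on $\R^d$
\begin{equation}\label{1.1}
X_t=x+\int_0^tb_s(X_s)\d s+\int_0^t\si_s(X_{s-})\d L_s+Z_t,\qquad t\ge0.
\end{equation}
Here $L$ is a symmetric L\'evy process on $\R^m$ with no Gaussian part and L\'evy measure $\nu$, and $Z$ is an independent c\`adl\`ag process with $Z_0=0$. The following is assumed throughout.
\begin{enumerate}
\item[{\bf (H)}] $b$ and $\si$ are measurable and locally bounded, $\si_t$ is Lipschitz uniformly in $t$, $b_t$ is continuous, and for some $K>0$,
$$\<b_t(x)-b_t(y),x-y\>\le K|x-y|^2,\qquad t\ge0,\ x,y\in\R^d.$$
\end{enumerate}
Then \eqref{1.1} has a unique global solution $X_t(x)$, by \cite{GK} and interlacing of the large jumps. Let $P_tf(x)=\E f(X_t(x))$. We look for $\Phi=\Phi(T,x,y)$ such that
\begin{align}
P_T\log f(x)&\le\log P_Tf(y)+\Phi,\tag{LH}\\
(P_Tf(x))^p&\le \e^{p\Phi}P_Tf^p(y)\tag{H$_p$}
\end{align}
for all $T>0$, $x,y\in\R^d$ and bounded measurable $f$ with $\inf f>0$.

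We prove such inequalities without any smoothness of $\nu$, and we determine, apart from the borderline values, when they are dimension-free for multiplicative rotationally invariant stable noise. The main tool is a doubling of variables, in the manner of Ishii and Lions \cite{IL} (see \cite{BCI} for non-local equations), applied to the two sides of the desired inequality. It is an analytic form of coupling by change of measure \cite{ATW}, in which the second process receives additional jumps instead of an additional drift. For subordinate Brownian motions we use the finite-jump approximation of \cite{WXZ} and propagate the inequality through one jump at a time. This is close in spirit to the shifted composition rule of \cite{AC}.

The results are stated in Section 2 and proved in Sections 3 and 4. Section 5 deals with SPDEs.

\section{Main Results}

We begin with an arbitrary L\'evy measure. The usual monotonicity condition reads
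\begin{equation}\label{2.1}
2\<b_t(x)-b_t(y),x-y\>+\int|(\si_t(x)-\si_t(y))z|^2\nu(\d z)\le2K|x-y|^2.
\end{equation}
For additive noise it is contained in {\bf (H)}, whatever the tails of $\nu$. The ability of the jumps to shorten a distance $\rho$ is measured by
$$\Gamma(\rho):=\inf_{t,\,y,\,|w|=\rho}\int\big\{(|w|-|w-\si_t(y)z|)^+\big\}^2\nu(\d z),\qquad D(\rho):=\int_0^\rho\frac{\d s}{\sqrt{\Gamma(s)}}.$$

\begin{thm}\label{T1}
Assume \eqref{2.1} and that $\si$ is bounded.
\begin{enumerate}
\item[$(1)$] If $D(1)<\infty$, then {\rm(LH)} holds with
$\Phi=\dfrac{4K\,D(|x-y|)^2}{1-\e^{-2KT}}.$
\item[$(2)$] If $D(1)<\infty$ and $\si_t(x)$ does not depend on $x$, then {\rm(H$_p$)} holds for every $p>1$ with
$\Phi=\dfrac{4K\,D(|x-y|)^2}{(p-1)(1-\e^{-2KT})}.$
\item[$(3)$] Let $\nu$ have bounded support. Suppose that for some $\alpha\in(0,2)$ and $c_0\in(0,1)$, and all $t,y$ and $w\ne0$,
\begin{equation}\label{2.2}
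\nu\big\{z:|w-\si_t(y)z|\le|w|-c_0(|w|\wedge1)\big\}\ge c_0(|w|\wedge1)^{-\alpha}.
\end{equation}
Then there is $p_0$ such that {\rm(H$_p$)} holds for all $p\ge p_0$ with
$\Phi=\dfrac{2K(|x-y|^\alpha+|x-y|^2)}{1-\e^{-2KT}}.$
\end{enumerate}
\end{thm}

\paragraph{Remark 2.1.} Let $m=d$, and let $\si$ and $\si^{-1}$ be bounded. Suppose that for some $c>0$, all unit vectors $v$ and all small $\rho$,
$$\int_{\{|z|\le\rho,\ |\<z,v\>|\ge c|z|\}}|z|^2\nu(\d z)\ge\rho^2h(\rho).$$
Since $|w|-|w-\xi|\ge(2\<w,\xi\>-|\xi|^2)/(2|w|)$, we get $\Gamma(\rho)\ge c'\rho^2h(c'\rho)$. Thus $h(\rho)=c\rho^{-\alpha}$ gives $D(\rho)^2\le C\rho^\alpha$ near $0$, and already $h(\rho)=\log^{2+\vv}(1/\rho)$ gives $D(1)<\infty$. For instance, (1) applies when $L$ has independent components with L\'evy measure $\sum_jj^3(\delta_{2^{-j}}+\delta_{-2^{-j}})$, and (3) applies when $j^3$ is replaced by $2^{j\alpha}$. To our knowledge, no inequality of this kind was known for purely atomic noise, even in the additive case.

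\medskip
Next we consider stable-like noise. For $\alpha\in(0,2)$, a finite measure $\mu$ on the unit sphere of $\R^m$ and $R\in(0,\infty]$, let $\nu^R_{\alpha,\mu}$ be the image of $1_{\{|s|\le R\}}|s|^{-1-\alpha}\d s\,\mu(\d\theta)$ under $(s,\theta)\mapsto s\theta$.

\begin{thm}\label{T2}
Assume that for some $\lambda\ge1$ and all $t,y,w$,
\begin{equation}\label{2.3}
\|\si_t(y)\|\le\lambda,\qquad\int\<\si_t(y)\theta,w\>^2\mu(\d\theta)\ge\lambda^{-2}|w|^2.
\end{equation}
\begin{enumerate}
\item[$(1)$] If $\nu\ge\nu^1_{\alpha,\mu}$ and \eqref{2.1} holds, then {\rm(LH)} holds with $\Phi=C|x-y|^2/(T\wedge1)^{2/\alpha}$, where $C$ depends only on $\alpha,\lambda,K$.
\item[$(2)$] If $\nu=\nu^\infty_{\alpha,\mu}$, then for every $\beta\in(0,\alpha)$ there is $C$ such that {\rm(LH)} holds with $\Phi=C|x-y|^\beta/(T\wedge1)^{\beta/\alpha}$.
\end{enumerate}
\end{thm}

For independent truncated stable components, that is $\mu=\sum_j\delta_{e_j}$, part (1) is dimension-free as soon as $\si$ is bounded, uniformly elliptic and Lipschitz in the Hilbert--Schmidt norm. Part (2) covers all non-degenerate symmetric stable noises, including the cylindrical one of \cite{BC,CHZ,KRS}.

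\begin{thm}\label{T3}
Let $\R^d=\R^m=(\R^k)^N$ and $L=(L^1,\dots,L^N)$, where the $L^j$ are independent with L\'evy measure $|z|^{-k-\alpha}\d z$, $\alpha\in(0,2)$. Let $\si={\rm diag}(\si^1,\dots,\si^N)$ satisfy
$$\|\si^j_t(x)\|\vee\|\si^j_t(x)^{-1}\|\le\lambda,\qquad\sum_j\|\si_t^j(x)-\si_t^j(y)\|^2\le K|x-y|^2.$$
Then {\rm(H$_p$)} holds for every $p>1$ with $\Phi=C|x-y|^2/(T\wedge1)^{2/\alpha}$. The constant $C$ depends only on $\alpha,p,k,\lambda,K$, and not on $N$.
\end{thm}

The Lipschitz condition allows mean field dependence. Arguments which condition on subordinators need an exponential moment of $1/S(t)$, and this is infinite for $\alpha<1$. Theorem \ref{T3} has no such restriction.

We finally let the dimension of a single noise grow. Let $W$ be a Brownian motion on $\R^d$ and $S$ an independent subordinator without drift. Put $\Sigma_T:=1\wedge S(1\wedge T)$.

\begin{thm}\label{T4}
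Let $L_t=W_{S(t)}$, $\|\si_t(x)^{-1}\|\le\lambda$ and $\|\si_t(x)-\si_t(y)\|_{HS}^2\le K|x-y|^2$.
\begin{enumerate}
\item[$(1)$] {\rm(LH)} holds with $\Phi=C|x-y|^2\,\E\Sigma_T^{-1}$, where $C=C(\lambda,K)$.
\item[$(2)$] Suppose that for some $\kappa\ge1$,
\begin{equation}\label{2.4}
\si_t(x)\si_t(x)^*\le\kappa\,\si_t(y)\si_t(y)^*,\qquad t\ge0,\ x,y\in\R^d.
\end{equation}
Then for every $p>\kappa$ there is $C=C(\lambda,K,\kappa,p)$ such that
$$(P_Tf(x))^p\le P_Tf^p(y)\Big(\E\exp\big[C|x-y|^2/\Sigma_T\big]\Big)^{p-1}.$$
\end{enumerate}
\end{thm}

Let $S$ be $\alpha/2$-stable, so that $L$ is rotationally invariant $\alpha$-stable, and put $\zeta=|x-y|^2/(T\wedge1)^{2/\alpha}$. By scaling, (1) gives $\Phi=C\zeta$. For $\alpha>1$ we have $\log\E\e^{u/S(1)}\le C(u+u^{\alpha/(2\alpha-2)})$, $u\ge0$ (see \cite{GRW,WW}), so (2) gives $\Phi=C(\zeta+\zeta^{\alpha/(2\alpha-2)})$. The thresholds for $\alpha$ and $p$ cannot be lowered.

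\begin{thm}\label{T5}
Let $S$ be $\alpha/2$-stable, $\kappa\ge1$ and $p>1$. Suppose that $p<\kappa$ or $\alpha<1$. For each $d$ there are smooth time-independent $b,\si$ satisfying all the assumptions of Theorem $\ref{T4}$, including \eqref{2.4}, with $\lambda=1$ and $K$ independent of $d$, such that for $Z=0$,
$$\sup_d\,\sup_f\frac{(P_1f(3e_1))^p}{P_1f^p(0)}=\infty.$$
\end{thm}

\paragraph{Remark 2.2.} (1) Theorems \ref{T4} and \ref{T5} answer the question of \cite{WXZ}. The role of $\alpha=1$ is familiar from the additive case \cite{GRW,WW}; the critical power is new. For scalar coefficients, $\kappa$ equals the lower bound on $p$ assumed in \cite{W11} for Brownian noise. By Theorem \ref{T3} with $N=1$, neither threshold appears in a fixed dimension when $\si$ is bounded.

(2) (H$_p$) implies (LH) with $p\Phi$ in place of $\Phi$, and (LH) says that the relative entropy of $P_T(x,\cdot)$ with respect to $P_T(y,\cdot)$ is at most $\Phi$. So these measures are equivalent, and $P_T$ is strong Feller, whenever $\Phi$ is finite and vanishes as $x\to y$. If $\Phi=C_T|x-y|^2$, applying (LH) to $\e^{\pm u|x-y|f}$, letting $x\to y$ and optimizing in $u$ gives
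$$|\nabla P_Tf|^2\le2C_T\{P_Tf^2-(P_Tf)^2\}.$$

(3) We do not settle the case $p=\kappa$, or the existence of a power $p$ in the setting of Theorem \ref{T2}(2). Nor do we claim that $D(1)<\infty$ is necessary.

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

Given $Z$, the process $X-Z$ solves \eqref{1.1} with no forcing and with translated coefficients, which satisfy the same assumptions. By Jensen's inequality, (LH) and (H$_p$) survive averaging over $Z$. So from now on $Z=0$, and $X$ is a Markov process with transition operators $P_{s,t}$. For $a>0$ let
$$E_a(s):=\frac{\e^{as}-1}a,\qquad P^{[a]}_{s,t}g:=\frac1a\log P_{s,t}\e^{ag},$$
and let $E_0(s):=s$, $P^{[0]}:=P$. Both quantities increase with $a$. We take $(a,p)=(0,1)$ for (LH) and $a=1<p$ for (H$_p$), in which case $q:=p/(p-1)$. With $g=\log f$, both inequalities become
\begin{equation}\label{3.1}
P^{[a]}_{0,T}g(x)-P_{0,T}^{[p]}g(y)\le\Phi.
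\end{equation}
By approximation in $L^1(P_T(x,\cdot)+P_T(y,\cdot))$, it suffices to treat bounded uniformly continuous $g$. We also write $Q(s):=\e^s-1-s$. Young's inequality gives
\begin{equation}\label{3.2}
E_1(s+s')-E_p(s)\le E_q(s').
\end{equation}

\subsection{A two-point maximum principle}

Let $L^{(n)}$ be symmetric compound Poisson processes obtained by thinning the jumps of $L$, with more jumps kept as $n$ grows. We require their L\'evy measures $\nu_n\uparrow\nu$ to satisfy
$$\vv_n:=\int|z|^2(\nu-\nu_n)(\d z)<\infty,$$
so that $\vv_n\to0$. Unless stated otherwise, $\nu_n=1_{\{|z|>1/n\}}\nu$. Let $X^{(n)}$ solve \eqref{1.1} with $L^{(n)}$ in place of $L$.

\begin{lem}\label{L1}
$X_T^{(n)}(x)\to X_T(x)$ in probability.
\end{lem}

\begin{proof}
First remove $L^{(1)}$ from both equations. The remaining noises are square integrable martingales, and It\^o's formula with {\bf (H)} gives
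$$\E|X_t-X_t^{(n)}|^2\le|X_0-X^{(n)}_0|^2+C\int_0^t\E|X_s-X_s^{(n)}|^2\d s+C\vv_n\int_0^t\E\|\si_s(X_s)\|^2\d s.$$
Gronwall's lemma then gives convergence whenever the initial values converge. In general, condition on $L^{(1)}$, apply this between its finitely many jumps, and use the continuity of $x\mapsto x+\si_t(x)z$ at these jumps.
\end{proof}

Let $G$ be continuous, concave and strictly increasing on $[0,\infty)$ with $G(0)=0$. Its right derivative satisfies $sG'(s)\le G(s)$. Put $\varphi(w):=G(|w|^2)$. Given $t\ge 0$, $r>0$ and $x\neq y$, write
$$w:=x-y,\qquad\rho:=|w|,\qquad J:=\si_t(x)-\si_t(y).$$
A pair $(U,V)$ of bounded measurable functions on $\R^d$ is called \emph{admissible} if
\begin{equation}\label{3.3}
U(0)=0,\qquad U(\xi)-V(\eta)\le r\{\varphi(w+\xi-\eta)-\varphi(w)\},\qquad\xi,\eta\in\R^d.
\end{equation}
Set $U_z:=U(\si_t(x)z)$, $V_z:=V(\si_t(y)z)$ and
$$\HH_n:=2rG'(\rho^2)\<b_t(x)-b_t(y),w\>+\sup_{(U,V)}\int\{E_a(U_z)-E_p(V_z)\}\nu_n(\d z),$$
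where the supremum is over admissible pairs.

\begin{prp}\label{P}
Let $c,C,\gamma>0$. Suppose that for every $R,\vv>0$ and all large $n$,
\begin{equation}\label{3.4}
\HH_n\le(Cr-cr^{1+\gamma})\varphi(w)+\vv
\end{equation}
for all $t\ge0$, $x\ne y$ and $(C/c)^{1/\gamma}\le r\le R$. Then \eqref{3.1} holds with
$$\Phi=\Big(\frac{C}{c(1-\e^{-\gamma CT})}\Big)^{1/\gamma}\varphi(x-y).$$
\end{prp}

\begin{proof}
For $R\ge(C/c)^{1/\gamma}$ define $r(t)$, $t\le T$, by
$$r(t)^{-\gamma}=R^{-\gamma}\e^{-\gamma C(T-t)}+\frac cC\big(1-\e^{-\gamma C(T-t)}\big).$$
Then $\dot r=cr^{1+\gamma}-Cr$, $r(T)=R$ and $(C/c)^{1/\gamma}\le r(t)\le R$. Fix $\vv$ and a large $n$. Let $u_t=P^{[a]}_{t,T}g$ and $v_t=P^{[p]}_{t,T}g$, computed for $X^{(n)}$; both are bounded by $\|g\|_\infty$. Put
$$F_t(x,y):=u_t(x)-v_t(y)-r(t)\varphi(x-y)-\vv(T-t),\qquad\Theta:=\sup_{t,x,y}F_t(x,y)\in[0,\infty).$$
Let $x_t,y_t$, $t\in[s,T]$, solve $\dot x_t=b_t(x_t)$ and $\dot y_t=b_t(y_t)$ from arbitrary points, and let $\Delta_t:=\Theta-F_t(x_t,y_t)\ge0$. By the definition of $\Theta$, the pair
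$$U:=u_t(x_t+\cdot)-u_t(x_t),\qquad V:=v_t(y_t+\cdot)-v_t(y_t)+\Delta_t$$
is admissible for $(t,r(t),x_t,y_t)$.

Conditioning on the first jump shows that $t\mapsto u_t(x_t)$ is absolutely continuous with derivative $-\int E_a(U_z)\nu_n(\d z)$. Likewise $v_t(y_t)$ has derivative $-\int E_p(V_z-\Delta_t)\nu_n(\d z)$. The continuous function $\varphi(x_t-y_t)$ is locally Lipschitz until the two paths meet, and vanishes afterwards. So, with $w=x_t-y_t$, for a.e.\ $t$,
\begin{align*}
\dot\Delta_t={}&\int\{E_a(U_z)-E_p(V_z-\Delta_t)\}\nu_n(\d z)+\dot r\varphi(w)\\
&+2rG'(\rho^2)\<b_t(x_t)-b_t(y_t),w\>-\vv,
\end{align*}
where the drift term is zero if $w=0$.

We claim that $\dot\Delta_t\le C'\Delta_t$, with $C'$ independent of $s$ and of the paths. If $\Delta_t\le1$, replacing $V_z-\Delta_t$ by $V_z$ changes the integral by at most $C'\Delta_t$. The resulting expression is non-positive by \eqref{3.4} when $w\ne0$, and because $U_z\le V_z$ when $w=0$. If $\Delta_t>1$, the integral is bounded and the other terms are at most $(\dot r+2Kr)\varphi(w)$, while $r\varphi(w)\le\Delta_t+2\|g\|_\infty$. This proves the claim.

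Hence $\Theta-\sup F_T\le\Delta_T\le\e^{C'T}\Delta_s$. The infimum of $\Delta_s$ over $s$ and the starting points is zero, so $\Theta\le\sup F_T$. In particular,
$$u_0(x)-v_0(y)\le r(0)\varphi(x-y)+\vv T+\sup_{x',y'}\{g(x')-g(y')-R\varphi(x'-y')\}.$$
Let $n\to\infty$ using Lemma \ref{L1}, then $\vv\to0$, and then $R\to\infty$. The last supremum tends to zero since $g$ is bounded and uniformly continuous.
\end{proof}

We shall use two special cases of \eqref{3.3}. Letting both points jump, and then the second point alone, we get
\begin{align}
U_z-V_z&\le\Psi_z:=r\{\varphi(w+Jz)-\varphi(w)\}\le\bar\Psi_z:=rG'(\rho^2)(2\<w,Jz\>+|Jz|^2),\label{3.5}\\
V_z&\ge r\{\varphi(w)-\varphi(w-\si_t(y)z)\}.\label{3.6}
\end{align}
Under \eqref{2.1}, the symmetry of $\nu_n$ gives
\begin{equation}\label{3.7}
2rG'(\rho^2)\<b_t(x)-b_t(y),w\>+\int\bar\Psi_z\,\nu_n(\d z)\le2Kr\varphi(w).
\end{equation}

\subsection{Proof of Theorem \ref{T1}}

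\begin{proof}[Proof of $(1)$ and $(2)$]
For a unit vector $v$, the function $\rho\mapsto\rho-|\rho v-\xi|$ is non-decreasing, and hence so is $\Gamma$. Thus $D$ is concave. The function $G(s):=D(\sqrt s)^2$ is concave too, since $G'(\rho^2)=\rho^{-1}D(\rho)\Gamma(\rho)^{-1/2}$ a.e. For $\rho'\le\rho$ we have $D(\rho)^2-D(\rho')^2\ge D(\rho)\Gamma(\rho)^{-1/2}(\rho-\rho')$. So \eqref{3.6} yields
$$\int(V_z^+)^2\nu_n(\d z)\ge r^2\varphi(w)\Big(1-\frac{\|\si\|_\infty^2\vv_n}{\Gamma(\rho)}\Big).$$
In case (1) we have $a=0$, and in case (2) we have $\bar\Psi_z=0$. In both cases \eqref{3.5} gives
$$E_a(U_z)-E_p(V_z)\le\bar\Psi_z+E_a(V_z)-E_p(V_z)\le\bar\Psi_z-\frac{p-a}2(V_z^+)^2.$$
Fix $\theta\in(0,1)$ and $\delta>0$. By \eqref{3.7}, for large $n$ and all $\rho\ge\delta$,
$$\HH_n\le\Big(2Kr-\frac{\theta(p-a)}2r^2\Big)\varphi(w).$$
For $\rho<\delta$ and $r\le R$ the same bound holds with the error $pR^2D(\delta)^2$, which is small with $\delta$. Apply Proposition \ref{P} with $\gamma=1$ and let $\theta\uparrow1$.
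\end{proof}

\begin{proof}[Proof of $(3)$]
Take $G(s)=s^{\alpha/2}+s$, and put $\varrho:=\rho\wedge1$ and $\Lambda:=r\varphi(w)\varrho/\rho$. Since $\si$ is bounded and Lipschitz, $\|J\|\le C\varrho$. So $|\bar\Psi_z|\le C_1\Lambda(|z|\wedge1)$ on the support of $\nu$. For $p\ge2$, \eqref{3.2} and \eqref{3.5} give
\begin{equation}\label{3.8}
E_1(U_z)-E_p(V_z)\le E_q(\bar\Psi_z)\le\bar\Psi_z+C_1^2\Lambda^2\e^{2C_1\Lambda}|z|^2.
\end{equation}
Let $\mathcal Z$ be the set in \eqref{2.2}. Since $\varphi(sw)\le s^\alpha\varphi(w)$ for $s\in[0,1]$, \eqref{3.6} gives $V_z\ge c_1\Lambda$ on $\mathcal Z$, with $c_1=(\alpha\wedge1)c_0$. There $|V_z+\bar\Psi_z|\le C_2V_z$, where $C_2=1+C_1/c_1$. The power series of $Q$ shows that for $s\ge0$ and $u\ge1$,
$$Q(-s)\le Q(s),\qquad Q(us)\ge u^2Q(s),\qquad Q(s)\ge\tfrac12s^2\e^{s/3}.$$
Hence, for $p\ge2C_2^2$ and $z\in\mathcal Z$,
\begin{align*}
E_1(U_z)-E_p(V_z)&\le\bar\Psi_z+Q(C_2V_z)-\frac{Q(pV_z)}p\\
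&\le\bar\Psi_z-\frac{Q(pV_z)}{2p}\le\bar\Psi_z-\frac{pc_1^2}4\Lambda^2\e^{pc_1\Lambda/3}.
\end{align*}
If $\rho\ge\delta$ and $n$ is large, then $\nu_n(\mathcal Z)=\nu(\mathcal Z)\ge c_0\varrho^{-\alpha}$. For $p$ above a constant $p_0$, the gain on $\mathcal Z$ therefore exceeds the integral of the last term of \eqref{3.8} by at least $\varrho^{-\alpha}\Lambda^2\ge r^2\varphi(w)$. With \eqref{3.7} we obtain $\HH_n\le(2Kr-r^2)\varphi(w)$. For $\rho<\delta$ and $r\le R$, \eqref{3.8} alone gives this bound up to an error which vanishes with $\delta$. Proposition \ref{P} applies.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Here $(a,p)=(0,1)$. By \eqref{3.5},
\begin{equation}\label{3.9}
I_z:=U_z-E_1(V_z)-\Psi_z=(U_z-V_z-\Psi_z)-Q(V_z)
\end{equation}
is a sum of two non-positive terms. For a direction $\theta$ write $\xi_\theta:=\si_t(y)\theta$ and $w_\theta:=\<\xi_\theta,w\>$. Since $|\xi_\theta|\le\lambda$,
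\begin{equation}\label{3.10}
|w|^2-|w-s\xi_\theta|^2\ge sw_\theta\quad\text{for $s$ between $0$ and }\lambda^{-2}w_\theta.
\end{equation}

\begin{proof}[Proof of $(1)$]
Take $G(s)=s$ and $1\le r\le R$. Put $\ell:=r^{-1/2}$ and let $n>16\sqrt R$. We show that for every $\theta$,
\begin{equation}\label{3.11}
\int_{1/n<|s|\le1}I_{s\theta}\frac{\d s}{|s|^{1+\alpha}}\le-c\,r^{1+\alpha/2}w_\theta^2,\qquad c=c(\alpha,\lambda)>0.
\end{equation}
Let $h:=c_*w_\theta$, where $c_*\le\lambda^{-2}$ is chosen below.

If $|h|\ge\ell/8$, keep only those $s$ of the sign of $h$ with $\ell/16\le|s|\le\ell/8$. There $V_{s\theta}\ge rsw_\theta\ge 0$ by \eqref{3.6} and \eqref{3.10}. Hence $I_{s\theta}\le-\frac12r^2s^2w_\theta^2$, and \eqref{3.11} follows.

If $|h|<\ell/8$, we shift part of the jumps by $h$. Fix a smooth even function $\chi_0\not\equiv0$ with values in $[0,1]$ and support in $\{1/4\le|s|\le3/4\}$. Then $\chi(s):=\ell^{-1-\alpha}\chi_0(s/\ell)\le|s|^{-1-\alpha}$. Using \eqref{3.3} with $\xi=s\si_t(x)\theta$ and $\eta=(s+h)\xi_\theta$, and then \eqref{3.10}, we get
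$$U_{s\theta}-\Psi_{s\theta}\le V_{(s+h)\theta}-rhw_\theta-2rhs\<\xi_\theta,J\theta\>.$$
The last term has zero integral against $\chi$. Put $\psi:=\chi(\cdot-h)-\chi$; it is supported in $\{\ell/8\le|s|\le\ell\}$ and satisfies $\psi\ge-|s|^{-1-\alpha}$. By \eqref{3.9}, the left side of \eqref{3.11} is at most
$$-rhw_\theta\int\chi\,\d s+\int_{\ell/8\le|s|\le\ell}\big\{V_{s\theta}\psi(s)-Q(V_{s\theta})|s|^{-1-\alpha}\big\}\d s.$$
For $u\ge-1$ we have $\sup_v\{uv-Q(v)\}=(1+u)\log(1+u)-u\le u^2$. So the second integral is at most $\ell^{1+\alpha}\int\psi^2\d s\le Ch^2\ell^{-2-\alpha}$. The total is at most $(Cc_*^2-c'c_*)r^{1+\alpha/2}w_\theta^2$, where $C,c'$ depend only on $\chi_0$. This proves \eqref{3.11} for small $c_*$.

Integrate \eqref{3.11} against $\mu$ and use $I_z\le0$ for the rest of $\nu_n$. By \eqref{2.3} and \eqref{3.7},
$$\HH_n\le(2Kr-c\lambda^{-2}r^{1+\alpha/2})\rho^2,\qquad 1\le r\le R.$$
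After enlarging the coefficient of $r$ if necessary, Proposition \ref{P} applies with $\gamma=\alpha/2$.
\end{proof}

\begin{proof}[Proof of $(2)$]
Take $G(s)=s^{\beta/2}$. Use $\Psi_z\le\bar\Psi_z$ and symmetry for $|z|\le1$, and $\Psi_z\le r\rho^\beta(1+C|z|)^\beta$ for $|z|>1$. Since $\beta<\alpha$, we get $\int\Psi_z\nu_n(\d z)\le Cr\rho^\beta$.

By \eqref{2.3}, there is $c_1>0$ such that $\mu\{\theta:|w_\theta|\ge c_1\rho\}\ge c_1$. For such $\theta$, consider $s$ of the sign of $w_\theta$ with $c_1\rho/2\le\lambda^2|s|\le c_1\rho$. These jumps have $\nu$-measure at least $c\rho^{-\alpha}$, and for them $V_{s\theta}\ge cr\rho^\beta$ by \eqref{3.6} and \eqref{3.10}. As $1+\alpha/\beta\ge2$, we have $Q(v)\ge cv^{1+\alpha/\beta}$ for $v\ge0$. Thus, for $\rho\ge\delta$ and large $n$,
$$\HH_n\le Cr\rho^\beta-c\rho^{-\alpha}(r\rho^\beta)^{1+\alpha/\beta}=(Cr-cr^{1+\alpha/\beta})\rho^\beta.$$
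For $\rho<\delta$ the missing gain is at most $cR^{1+\alpha/\beta}\delta^\beta$. Apply Proposition \ref{P} with $\gamma=\alpha/\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Take $G(s)=s$, and in each block let $\nu_n$ have density $(|z|\vee n^{-1})^{-k-\alpha}$. Write $r=M\ell^{-2}$, where $M\ge1$ is fixed below, $\ell\le1$ and $n\ell\ge1$. Fix $j$ and put
$$\si_1:=\si_t^j(x),\quad\si_2:=\si_t^j(y),\quad\delta_j:=\|\si_1-\si_2\|\le2\lambda,\quad\omega:=w_j/\ell.$$
Restrict an admissible pair to the $j$-th block and rescale its argument by $\ell$. Then \eqref{3.3} becomes
\begin{equation}\label{3.12}
U(0)=0,\qquad U(\xi)-V(\eta)\le M(|\omega+\xi-\eta|^2-|\omega|^2),\qquad\xi,\eta\in\R^k.
\end{equation}
The block contributes $\ell^{-\alpha}(I_0+I_1)$ to $\HH_n$, where
$$I_i:=\int\{E_1(U(\si_1z))-E_p(V(\si_2z))\}h_i(z)\d z.$$
Here $h_1(z)=(1\vee|z|)^{-k-\alpha}$, and $h_0$ is even with $0\le h_0\le|z|^{-k-\alpha}1_{\{|z|\le1\}}$. We claim that
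\begin{equation}\label{3.13}
I_0+I_1\le C\delta_j^2-c|\omega|^2,
\end{equation}
with constants depending only on $\alpha,p,k,\lambda$.

(a) Let $m_1:=\int h_1$ and $\pi(\d z):=h_1(z)\d z/m_1$. Let $\pi_1$ and $\pi_2$ be the images of $\pi$ under $z\mapsto\omega+\si_1z$ and $z\mapsto\si_2z$. The function $\log(1\vee|z|)$ is $1$-Lipschitz, and $\|\si_1^{-1}\si_2\|\vee\|\si_2^{-1}\si_1\|\le1+\lambda\delta_j$. Hence the density $f_*:=\d\pi_1/\d\pi_2$ satisfies $|\log f_*|\le C(|\omega|+\delta_j)$. Since $\int f_*\d\pi_2=1$, it follows that
$$\|f_*\|_{L^q(\pi_2)}\le\exp[C_1(|\omega|^2+\delta_j^2)].$$
Indeed, this is immediate if $|\omega|+\delta_j\ge1$, and follows from Taylor's formula otherwise. The constant $C_1$ does not depend on $M$, and we fix $M:=C_1+1$.

Let $Y:=\int\e^{pV}\d\pi_2$. By \eqref{3.12} with $\eta=\xi+\omega$ and H\"older's inequality,
$$\int\e^{U(\si_1z)}\pi(\d z)\le\e^{-M|\omega|^2}\int\e^V\d\pi_1\le Y^{1/p}\e^{C_1\delta_j^2-|\omega|^2}.$$
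Together with \eqref{3.2}, this gives
\begin{equation}\label{3.14}
I_1\le m_1\Big\{Y^{1/p}\e^{C_1\delta_j^2-|\omega|^2}-\frac Yp-\frac1q\Big\}\le m_1E_q(C_1\delta_j^2-|\omega|^2).
\end{equation}

(b) For $I_0$, use \eqref{3.12} with $\xi=\si_1z$ and $\eta=\si_2z$. For $|z|\le1$ its right side is bounded in absolute value by $C\delta_j(1+|\omega|)|z|$, and its part linear in $z$ has zero integral against $h_0$. So \eqref{3.2} and Taylor's formula give $I_0\le C\delta_j^2\e^{C|\omega|}$.

(c) Taking $\xi=0$ in \eqref{3.12} shows that $V\ge M(|\omega|^2-1)$ on the unit ball around $\omega$. Thus
$$Y\ge c(1+|\omega|)^{-k-\alpha}\e^{pM|\omega|^2}.$$
By (b) and the first inequality in \eqref{3.14}, there is $R_0$ such that for $|\omega|\ge R_0$,
$$I_0+I_1\le C\e^{C|\omega|}-\frac{m_1Y}{2p}\le-|\omega|^2.$$
For $|\omega|\le R_0$, \eqref{3.13} follows from (b) and the second inequality in \eqref{3.14}.

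Summing \eqref{3.13} over $j$ and using $\ell^{-\alpha}\le\ell^{-2}$, we obtain, for $r\ge M$,
$$\HH_n\le2Kr\rho^2+\ell^{-\alpha}(CK-c\ell^{-2})\rho^2\le(C'r-c'r^{1+\alpha/2})\rho^2.$$
No constant depends on $N$. Enlarging $C'$ if necessary, we conclude by Proposition \ref{P}.\qed

\section{Proofs of Theorems \ref{T4} and \ref{T5}}

\subsection{One Gaussian jump}

Let $\si_1,\si_2$ be $d\times d$ matrices with $\|\si_i^{-1}\|\le\lambda$, and let $J=\si_1-\si_2$. If $a=1$, assume also that $\kappa^{-1}\si_2\si_2^*\le\si_1\si_1^*\le\kappa\si_2\si_2^*$ with $\kappa<p$. Put $c:=(p-a\kappa)/\lambda^2$, so that in both cases
\begin{equation}\label{4.1}
p\,\si_2\si_2^*-a\,\si_1\si_1^*\ge cI.
\end{equation}
For $s>0$ and bounded measurable $u,v$, let
$$\bar u(x):=\frac1a\log\E\e^{au(x+\si_1W_s)},\qquad\bar v(y):=\frac1p\log\E\e^{pv(y+\si_2W_s)},$$
where $\bar u(x)=\E u(x+\si_1W_s)$ if $a=0$.

\begin{lem}\label{L2}
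$(1)$ If $u(x')-v(y')\le|x'-y'|^2/(2\gamma)$ for some $\gamma>0$ and all $x',y'$, then for $0<c'\le c$,
$$\bar u(x)-\bar v(y)\le\frac{|x-y|^2}{2(\gamma+c's)}+\frac s{2\gamma}\|J\|_{HS}^2.$$
$(2)$ If $u\le v$, then
$$\bar u(x)-\bar v(y)\le\frac{|x-y|^2}{2cs}+C_0\|J\|^2_{HS},$$
where $C_0$ depends only on $\lambda$ and, if $a=1$, on $p$ and $\kappa$.
\end{lem}

\begin{proof}
(1) We use the Bou\'e--Dupuis formula \cite{BD}: for bounded measurable $F$,
$$\log\E\e^{F(W_s)}=\sup_h\E\Big[F\Big(W_s+\int_0^sh_\tau\d\tau\Big)-\frac12\int_0^s|h_\tau|^2\d\tau\Big],$$
the supremum being over progressively measurable square integrable $h$. Take such an $h$, with $h=0$ if $a=0$. Let $\gamma_\tau:=\gamma+c'(s-\tau)$, and solve the linear equation
$$\d w_\tau=J\d W_\tau+(\si_1h_\tau-\si_2h'_\tau)\d\tau,\qquad h'_\tau:=\frac{p\,\si_2^*w_\tau}{\gamma_\tau},\qquad w_0=x-y.$$
Using $h'$ in the formula for $\bar v$, and then It\^o's formula, we find
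\begin{align*}
&\E\Big[u\Big(x+\si_1W_s+\si_1\int_0^sh\,\d\tau\Big)-\int_0^s\frac{|h|^2}2\d\tau\Big]-\bar v(y)\\
&\le\E\Big[\frac{|w_s|^2}{2\gamma}+\int_0^s\Big(\frac{|h'|^2}{2p}-\frac{|h|^2}2\Big)\d\tau\Big]\\
&=\frac{|w_0|^2}{2\gamma_0}+\E\int_0^s\Big(\frac{\<\si_1^*w,h\>}{\gamma_\tau}-\frac{|h|^2}2+\frac{c'|w|^2-p|\si_2^*w|^2}{2\gamma_\tau^2}+\frac{\|J\|_{HS}^2}{2\gamma_\tau}\Big)\d\tau.
\end{align*}
The first two terms of the integrand add up to at most $a|\si_1^*w|^2/(2\gamma_\tau^2)$. By \eqref{4.1}, the whole integrand is at most $\|J\|^2_{HS}/(2\gamma)$. Take the supremum over $h$.

(2) Let $N_1=N(x,s\si_1\si_1^*)$ and $N_2=N(y,s\si_2\si_2^*)$. The left side is bounded by the relative entropy of $N_1$ with respect to $N_2$ if $a=0$, and by $\log\|\d N_1/\d N_2\|_{L^q(N_2)}$ if $a=1$. A Gaussian integration shows that these quantities equal
$$\frac1{2s}\big\<(p\si_2\si_2^*-a\si_1\si_1^*)^{-1}(x-y),x-y\big\>+\sum_i\phi_a(\varsigma_i^2),$$
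where the $\varsigma_i$ are the singular values of $\si_2^{-1}\si_1$ and
$$\phi_0(t)=\frac{t-1-\log t}2,\qquad\phi_1(t)=-\frac{\log(q-(q-1)t)+(q-1)\log t}{2q}.$$
Both functions vanish to second order at $1$. For $a=1$ we have $\varsigma_i^2\in[\kappa^{-1},\kappa]$, a compact subset of $(0,p)$, where $\phi_1$ is smooth. So in both cases
$$\phi_a(\varsigma_i^2)\le C\{(\varsigma_i-1)^2+(\varsigma_i^{-1}-1)^2\}.$$
Mirsky's inequality states that the singular values of any square matrix $B$ satisfy $\sum_i(\varsigma_i(B)-1)^2\le\|B-I\|_{HS}^2$. Applied to $\si_2^{-1}\si_1$ and its inverse, it bounds the sum by $2C\lambda^2\|J\|_{HS}^2$. The first term is bounded by \eqref{4.1}.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}

Let $S^{(n)}$ be obtained from $S$ by deleting the jumps of size at most $1/n$, and let $L^{(n)}$ keep the corresponding jumps of $L$. We condition on $S$ and assume that $R_0:=1\wedge S^{(n)}(1\wedge T)>0$. Let $t_1<t_2<\cdots$ be the jump times of $S^{(n)}$ in $[0,1\wedge T]$, and $s_1,s_2,\dots$ their sizes. Then $X^{(n)}$ follows the drift between these times and makes a Gaussian jump at each $t_i$. Let $u_t=P_{t,T}^{[a]}g$ and $v_t=P^{[p]}_{t,T}g$ refer to this conditioned process. By Jensen's inequality, $u_t\le v_t$.

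Put $R_i:=R_{i-1}-s_i$, and let $i_*$ be the first index with $s_i\ge R_{i-1}/2$. It exists because $\sum_is_i\ge R_0$. For $i<i_*$ we have $R_i>R_{i-1}/2>0$. Say that $(t,M,R)$ is \emph{good} if
$$u_t(x)-v_t(y)\le\frac{M|x-y|^2}{2R},\qquad x,y\in\R^d.$$
We argue backwards in time, applying Lemma \ref{L2} with $\si_1=\si_{t_i}(x)$ and $\si_2=\si_{t_i}(y)$.

By part (2) of that lemma, $(t_{i_*}-,M_0,R_{i_*-1})$ is good with $M_0:=2/c+2C_0K$. Going back through an interval of length $\tau$ without jumps multiplies $M$ by at most $\e^{2K\tau}$, by {\bf (H)}. Now let $i<i_*$, and suppose that $(t_i,M,R_i)$ is good with $M\ge M_0$. Part (1), with $\gamma=R_i/M$ and $c'=1/M$, gives
$$u_{t_i-}(x)-v_{t_i-}(y)\le\Big(\frac M{2R_{i-1}}+\frac{MKs_i}{2R_i}\Big)|x-y|^2\le\frac{M(1+2Ks_i)}{2R_{i-1}}|x-y|^2.$$
So $(t_i-,M(1+2Ks_i),R_{i-1})$ is good. Since $t_{i_*}\le1$ and $\sum_{i<i_*}s_i\le1$, we conclude that $(0,M_0\e^{4K},R_0)$ is good.

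By Lemma \ref{L1}, the conditional expectations given $S$ converge almost surely along a subsequence as $n\to\infty$. Hence, conditionally on $S$ and on the event $\Sigma_T>0$, \eqref{3.1} holds with $\Phi=M_0\e^{4K}|x-y|^2/(2\Sigma_T)$. Taking expectations, with Jensen's inequality for (1) and H\"older's inequality for (2), finishes the proof.\qed

\subsection{Proof of Theorem \ref{T5}}

Let $\varsigma$ be smooth and non-decreasing, equal to $1$ on $(-\infty,1]$ and to $\sqrt\kappa$ on $[2,\infty)$. Let $(\mu_i)_{i\ge2}$ take values in $\{1,\frac12,\frac13,\dots\}$, each of them infinitely often. Consider the first $d$ equations of the system
$$\d X_t^1=\varsigma(X^1_{t-})\d W^1_{S(t)},\qquad\d X_t^i=-\mu_iX_t^i\d t+\d W^i_{S(t)},\quad i\ge2.$$
They satisfy the assumptions with $\lambda=1$ and $K=1+\|\varsigma'\|_\infty^2$.

The coordinates $X_1^i$, $i\ge2$, are the same for the two starting points. Given $S$, they are independent centred Gaussian variables with variances $\int_0^1\e^{-2\mu_i(1-t)}\d S(t)$. By the law of large numbers they determine these integrals, and hence, by analytic continuation of the Laplace transform, the path of $S$ on $[0,1]$. So any event $\Omega$ depending on that path can be approximated in probability by events depending on $X_1^2,\dots,X_1^d$. Approximating indicator functions by positive $f$, we see that the supremum in the theorem is at least
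\begin{equation}\label{4.2}
\frac{\P(\Omega,\,X_1^1(3)>R)^p}{\P(\Omega,\,X_1^1(0)>R)}
\end{equation}
for every such $\Omega$ and every $R$. Given $S$, the increment of $X^1$ over $(t',t]$ is a Brownian stochastic integral with integrand bounded by $\sqrt\kappa$. Conditionally on the past it is therefore centred and sub-Gaussian with variance parameter $\kappa(S(t)-S(t'))$. Below, $\vv\le1/(2\kappa)$.

(a) Let $p<\kappa$, and fix $M\ge1$ with $pM'<\kappa M$, where $M':=M+1+\kappa$. Let $\tau$ be the time of the first jump of $S$ of size at least $M$, and let
$$\Omega:=\{\tau\le\vv^{\alpha/2},\ S(\tau)-S(\tau-)\le M+1,\ S(\tau-)\le\vv,\ S(1)-S(\tau)\le1\}.$$
By scaling and the independence of small and large jumps, $\P(\Omega)\ge c\vv^{\alpha/2}$. Take $R=1+\sqrt{M'/(\kappa\vv)}$ and condition on a path of $S$ in $\Omega$.

Starting from $0$, we have $X^1_{\tau-}>1$ with probability at most $\e^{-1/(2\kappa\vv)}$. Otherwise the coefficient at the jump equals $1$, and $X_1^1-X^1_{\tau-}$ is sub-Gaussian with parameter $M'$. Thus
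$$\P(X^1_1(0)>R\mid S)\le2\e^{-1/(2\kappa\vv)}.$$
Starting from $3$, Chebyshev's inequality gives $X^1_{\tau-}\ge2$ with probability at least $1/2$. The jump at $\tau$ is then Gaussian with variance at least $\kappa M$, and the later increment is at least $-\sqrt{2\kappa}$ with conditional probability at least $1/2$. Thus
$$\P(X^1_1(3)>R\mid S)\ge\frac14\P\big(N(0,\kappa M)>R+\sqrt{2\kappa}\big)=\exp\Big[-\frac{M'+o(1)}{\kappa M}\cdot\frac1{2\kappa\vv}\Big].$$
Since $pM'<\kappa M$ and $\P(\Omega)$ is only polynomially small, \eqref{4.2} tends to infinity as $\vv\to0$.

(b) Let $\alpha<1$, $\Omega:=\{S(1)\le\vv\}$ and $R=2$. The same bounds show that \eqref{4.2} is at least $2^{-p}\P(\Omega)^{p-1}\e^{2/(\kappa\vv)}$. By de Bruijn's Tauberian theorem, $\log\P(\Omega)\sim-c\vv^{-\alpha/(2-\alpha)}=o(1/\vv)$. So \eqref{4.2} again tends to infinity.\qed

\section{Extension to semi-linear SPDEs}

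Let $\H$ be a Hilbert space with orthonormal basis $(e_j)_{j\ge1}$. Let $A$ be self-adjoint with $Ae_j=-a_je_j$, where $a_j>0$ and $\sum_ja_j^{-1}<\infty$. Let $F:\H\to\H$ be bounded and $K$-Lipschitz, and let $L=\sum_jL^je_j$ with independent real L\'evy processes $L^j$. We consider the predictable solution of
\begin{equation}\label{5.1}
X_t=\e^{tA}x+\int_0^t\e^{(t-s)A}F(X_s)\d s+\int_0^t\e^{(t-s)A}\si(X_s)\d L_s.
\end{equation}
The additive stable case was studied in \cite{PZ}.

\begin{thm}
Let $\alpha\in(0,2)$ and $\Phi=C|x-y|^2/(T\wedge1)^{2/\alpha}$.
\begin{enumerate}
\item[$(1)$] If $\si=I$ and each $L^j$ is symmetric with L\'evy measure $|s|^{-1-\alpha}\d s$, then {\rm(H$_p$)} holds on $\H$ for every $p>1$, with $C=C(\alpha,p,K)$.
\item[$(2)$] Let each $L^j$ be symmetric with L\'evy measure $1_{\{|s|\le1\}}|s|^{-1-\alpha}\d s$ and no Gaussian part. Suppose that
$$\|\si(x)\|\le\lambda,\qquad\<\si(x)h,h\>\ge\lambda^{-1}|h|^2,\qquad\|\si(x)-\si(y)\|_{HS}^2\le K|x-y|^2.$$
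Then {\rm(LH)} holds on $\H$ with $C=C(\alpha,\lambda,K)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Pi_N$ be the projection onto the span of $e_1,\dots,e_N$. Let $X^N$ solve the equation in this span with drift $A+\Pi_NF$, coefficient $\Pi_N\si\Pi_N$ and initial value $\Pi_Nx$. Theorem \ref{T3} with $k=1$ in case (1), and Theorem \ref{T2}(1) in case (2), apply to $X^N$ with constants independent of $N$. It remains to show that $X_T^N\to X_T$ in probability.

(1) The $j$-th coordinate $Y^j_t$ of the stochastic convolution is stable with scale at most $Ca_j^{-1/\alpha}$. Hence $\sum_j\E(1\wedge|Y^j_t|^2)\le C\sum_ja_j^{-1}<\infty$, and the convolution lies in $\H$ almost surely for each $t$. Equation \eqref{5.1} is then solved pathwise by Picard iteration. For $\delta_N(t):=|\Pi_NX_t-X_t^N|$ we have
$$\delta_N(t)\le K\int_0^t\delta_N(s)\d s+\int_0^t\min\{2\|F\|_\infty,K|(I-\Pi_N)X_s|\}\d s.$$
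Dominated convergence and Gronwall's lemma give $\delta_N(T)\to0$.

(2) Since $\int_0^T\|\e^{tA}\|_{HS}^2\d t<\infty$, the It\^o isometry and the contraction principle give a unique solution with $\sup_{t\le T}\E|X_t|^2<\infty$. The same isometry yields
\begin{align*}
\E|X_t-X_t^N|^2\le{}&C\int_0^t\E|X_s-X_s^N|^2\d s+C\,\E|(I-\Pi_N)X_t|^2\\
&+C\int_0^t\E\|\e^{(t-s)A}\si(X_s)(I-\Pi_N)\|_{HS}^2\d s.
\end{align*}
The last two terms are uniformly bounded and tend to zero for each $t$. Gronwall's lemma completes the proof.
\end{proof}

\end{document}
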